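# Minimal pairs in the effective dense degrees, and sharp cone avoidance for asymptotic computability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astor, Hirschfeldt and Jockusch proved that nontrivial upper cones for generic, dense and effective dense computability are null, and deduced that the dense degrees have minimal pairs. We strengthen their results in three ways, each answering one of their questions. First, the uniform and nonuniform effective dense degrees have minimal pairs, even of c.e. sets. Second, nontrivial upper cones are also meager, for all four notions of asymptotic computability. Third, their cone avoidance theorems have converses, which characterize weak 3-randomness and weak 4-randomness.

## 1. Introduction

### Definitions

Let $f:\omega\to\omega$. We identify sets with their characteristic functions.

- A *dense description* of $f$ is a partial function that agrees with $f$ on a set of asymptotic density 1.
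- A dense description is *generic* if it never gives a wrong value, and *coarse* if it is total.
- An *effective dense (ed) description* of $f$ is a total function $d$ such that $d(n)\in\{f(n),\square\}$ for all $n$ and $d^{-1}(\square)$ has density 0.

For each of these four notions $r$, we say that $f$ is *$r$-computable in $X$* if it has an $r$-description that is partial computable in $X$. The *cone* $\mathcal C_r(f)$ is the class of all such $X\in2^\omega$. Two sets form a *relative minimal pair* for $r$ if neither is $r$-computable and every function that is $r$-computable in both is $r$-computable.

We write $f\le_{\rm ned}g$ if every ed description of $g$ computes one of $f$. We write $f\le_{\rm ng}g$ if for every generic description $p$ of $g$, some generic description of $f$ is enumeration reducible ($\le_e$) to $p$. The uniform versions $\le_{\rm ued}$ and $\le_{\rm ug}$ require a single functional or operator. Coarse and dense reducibility are defined analogously.

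In each degree structure the least degree consists of the $r$-computable functions. A relative minimal pair is a minimal pair in the nonuniform degrees, and a minimal pair in the nonuniform degrees is one in the uniform degrees.

A set is *weakly $n$-random* if it lies in no null $\Pi^0_n$ class. It is *$n$-random* if it is Martin-Löf random relative to $\emptyset^{(n-1)}$.

### Previous results

The main theorem of Astor, Hirschfeldt and Jockusch is the following. We use the numbering of the arXiv version.

**Theorem** ([AHJ, Theorems 6.3–6.5 and Corollary 6.7]). *Let $r$ be generic, dense or ed, and suppose $f$ is not $r$-computable. Then $\mathcal C_r(f)$ is null. It contains no set that is weakly 4-random relative to $f$, and in the ed case weak 3-randomness suffices. If $Y$ is not densely computable and $X$ is weakly 4-random relative to $Y$, then $X,Y$ form a relative minimal pair for dense computability.*

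The coarse analogues, with weak 3-randomness, are due to Hirschfeldt, Jockusch, Kuyper and Schupp [HJKS], who also showed that 2-randomness does not suffice there. Nontrivial cones for generic computability are meager [AHJ, Theorem 6.8]. Igusa [Ig] showed that generic computability has no relative minimal pairs.

Since [AHJ], Hirschfeldt [Hi] has constructed a $\Delta^0_2$ minimal pair in the generic degrees. He explained why his method does not seem to adapt to the ed degrees, and restated that case as open. Royer [Ro] showed that the minimal pairs for the generic degrees form a null class, and constructed a $\Delta^0_2$ minimal pair in the coarse degrees. (I rely on the abstract of that dissertation.) Gerdes [Ge] compared the ed and coarse degrees of functions with those of sets.

To my knowledge, the following questions from [AHJ] have remained open.

- **Question 7.3, ed case.** Are there minimal pairs in the ed degrees? Are there relative minimal pairs?
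- **Question 7.5.** Can the levels of randomness in the theorem above be lowered?
- **Question 7.6.** Are nontrivial upper cones in the coarse, dense and ed degrees meager?

### New results

For a set $S$, put $S^*=S\oplus\emptyset'$.

**Theorem A.**

1. *There are two c.e. sets that form a minimal pair in both the uniform and the nonuniform ed degrees.*
2. *More generally, to each $\Sigma^0_2$ set $S$ one can assign a c.e. set $A_S$ so that $\deg_T(S^*)\mapsto\deg(A_S)$ is an order embedding into each of these two structures. It preserves the least element and joins. If $V^*$ is an infimum of $S^*$ and $T^*$ in the Turing degrees, then $A_V$ is an infimum of $A_S$ and $A_T$ in the ed degrees of all functions.*
3. *There is a single pair of $\Delta^0_2$ sets that is minimal for all of $\le_{\rm ued}$, $\le_{\rm ned}$, $\le_{\rm ug}$ and $\le_{\rm ng}$.*

**Theorem B.** *Let $r$ be coarse, dense or ed. If $f$ is not $r$-computable, then $\mathcal C_r(f)$ is meager. If $r$ is coarse or dense, then every set that is not $r$-computable forms a relative minimal pair with comeager many sets.*

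**Theorem C.** *Say that $X$ is $r$-useless if every c.e. set that is $r$-computable in $X$ is $r$-computable.*

1. *A Martin-Löf random set is ed-useless if and only if it is weakly 3-random.*
2. *A Martin-Löf random set is generic-useless if and only if it is weakly 4-random.*
3. *A 3-random set is dense-useless if and only if it is weakly 4-random.*

*The same holds with "low c.e. set" or "$\Delta^0_2$ set" in place of "c.e. set". In the theorem of [AHJ] above, no occurrence of weak 4-randomness can be replaced by 3-randomness, and weak 3-randomness cannot be replaced by 2-randomness.*

Along the way we show that $\le_{\rm ned}$ implies $\le_{\rm ng}$, which answers part of Question 7.2. Section 6 completes the answer to Question 7.3 by adapting Igusa's argument: ed computability has no relative minimal pairs.

## 2. Notation

Standard facts about computability and randomness are in [So] and [DH]. For a finite string $\tau$, the finite function $\Phi^\tau$ consists of the computations on inputs below $|\tau|$ that query only $\tau$ and take at most $|\tau|$ steps. The pairing function is a bijection. "Almost all" means all but finitely many.

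The $k$-th *block* is $I_k=[2^k-1,2^{k+1}-1)$. Put $\delta_k(E)=2^{-k}|E\cap I_k|$. A set $E$ has density 0 if and only if $\delta_k(E)\to0$ (see [AHJ, Lemma 6.9]).

Split each block $I_m$ computably into one leftover point and $m$ *cells* $Q_{a,k}$, where $a+k+1=m$ and $|Q_{a,k}|=2^k$. The cells $Q_{a,0},Q_{a,1},\dots$ form *column $a$*. Each of them occupies the fraction $2^{-a-1}$ of its block. Hence

$$
E\text{ has density }0\iff \text{for every }a,\quad \lim_k\frac{|E\cap Q_{a,k}|}{|Q_{a,k}|}=0. \tag{1}
$$

A *modulus* for a set $D$ of density 1 is a function $M$ such that $\delta_k(\overline D)\le2^{-j}$ whenever $k\ge M(j)$. We use three immediate facts.

- A modulus for $D$ is a modulus for every superset of $D$.
- The least modulus for $D$ is uniformly computable from $D'$.
- If $D$ is c.e., its least modulus is computable from $\emptyset'$ together with any modulus $M$. Indeed, $\emptyset'$ computes $\delta_k(\overline D)$ for all $k<M(j)$.

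## 3. Minimal pairs in the effective dense degrees

The first lemma is a relativized form of an idea of Downey, Jockusch and Schupp [DJS].

**Lemma 1.** *Let $w$ be a partial computable generic description of $f$. If $X'$ computes a modulus for $\operatorname{dom}w$, then $X$ computes an ed description of $f$. The latter reduction depends only on $w$ and the former reduction.*

*Proof.* By the limit lemma, write the modulus as $M(j)=\lim_sM(j,s)$, where the approximation is uniformly $X$-computable. Given $k$, search for $s\ge k$ such that

$$
\delta_k(\overline{\operatorname{dom}w_s})\le2^{-j}\quad\text{for every }j\le k\text{ with }M(j,s)\le k.
$$

Every sufficiently large $s$ works. On $I_k$, output $w_s$ where it is defined and $\square$ elsewhere. For fixed $j$ and large $k$ we have $M(j,s)=M(j)\le k$ for all $s\ge k$. So the fraction of boxes on $I_k$ is at most $2^{-j}$. ∎

The next lemma is the key step. It converts an ed reduction into an enumeration reduction while controlling the modulus. The proof applies Baire category to a space of ed descriptions. Forcing with ed descriptions is also used, for other purposes, in [Ge].

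For a partial function $p$, let $K_p=\{\langle e,x\rangle:x\in\Gamma_e(\operatorname{graph}p)\}$, where $(\Gamma_e)$ lists the enumeration operators.

**Lemma 2.** *Suppose $f\le_{\rm ned}g$, and let $p$ be a generic description of $g$. Suppose $Z$ computes $K_p$ and a modulus $M$ for $\operatorname{dom}p$. Then $f$ has a generic description $u\le_e p$ whose domain has a $Z$-computable modulus. In particular, $\le_{\rm ned}$ implies $\le_{\rm ng}$.*

*Proof.* Call a finite or infinite sequence $d$ *legal* if, at each of its positions $n$, either $d(n)=\square$ or $p(n)\!\downarrow=d(n)$. Let $\mathcal X$ be the set of legal ed descriptions of $g$, with the metric

$$
\operatorname{dist}(d_0,d_1)=\sup_k\delta_k(\{n:d_0(n)\ne d_1(n)\}).
$$

This space is nonempty and complete. Indeed, a Cauchy sequence is eventually constant on each block and converges in the metric to its pointwise limit. The fractions of boxes in that limit tend to 0, because a uniform limit of sequences tending to 0 tends to 0.

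A string has *height $m$* if its length is $2^m-1$. A *condition* is a pair $c=(\sigma,j)$ in which $\sigma$ is legal and has some height $m\ge M(j+1)$. Put

$$
[c]=\{d\in\mathcal X:\ \sigma\prec d\ \text{ and }\ \delta_k(d^{-1}(\square))<2^{-j}\text{ for all }k\ge m\}.
$$

Let $\operatorname{Ext}(c)$ be the set of legal strings $\tau\succeq\sigma$, of any height $m'\ge m$, whose fraction of boxes on $I_k$ is less than $2^{-j}$ for $m\le k<m'$. Then $\operatorname{Ext}(c)\le_e p$, uniformly in $c$.

Every $\tau\in\operatorname{Ext}(c)$ extends to a member of $[c]$: continue with the values of $p$, using $\square$ outside $\operatorname{dom}p$. Thus $[c]$ is nonempty. It is open, because the fractions of boxes of each of its members tend to 0. Its diameter is at most $2^{1-j}$. Moreover, for any $d\in\mathcal X$ and any $j$, every initial segment $\sigma\prec d$ of large enough height gives a condition $(\sigma,j)$ with $d\in[(\sigma,j)]$. So these sets form a base.

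For each functional $\Phi$, the class

$$
\mathcal G_\Phi=\{d\in\mathcal X:\Phi^d\text{ is an ed description of }f\}
$$

is Borel. These countably many classes cover $\mathcal X$. Hence some $\mathcal G_\Phi$ is comeager in some $[c_0]$, where $c_0=(\sigma_0,j_0)$. For $y\in\omega$, define

$$
u(n)=y\iff\exists\tau\in\operatorname{Ext}(c_0)\ \ \Phi^\tau(n)=y.
$$

The members of $[c_0]$ that extend a given $\tau\in\operatorname{Ext}(c_0)$ form a nonempty open set, which meets $\mathcal G_\Phi$. So every value of $u$ is correct. Clearly $u\le_e p$.

It remains to compute a modulus. An *$i$-certificate* consists of a number $N$ and a condition $c=(\sigma,j)$ such that:

- $\sigma\in\operatorname{Ext}(c_0)$ and $j\ge j_0$, so that $[c]\subseteq[c_0]$;
- there are no $\tau\in\operatorname{Ext}(c)$ and $k\ge N$ with $\delta_k(\{n:\Phi^\tau(n)=\square\})>2^{-i}$.

Being an $i$-certificate is decidable from $K_p$ and $M$, and hence from $Z$.

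To see that $i$-certificates exist, note that the closed sets

$$
\{d\in\mathcal X:\forall k\ge N\ \ \delta_k(\{n:\Phi^d(n)=\square\})\le2^{-i}\}\qquad(N\in\omega)
$$

cover $\mathcal G_\Phi$. So one of them contains a nonempty open subset of $[c_0]$. Take a point $d$ of that subset, a large $j$, and then $\sigma\prec d$ of large height. This gives an $i$-certificate.

Given an $i$-certificate $(N,c)$, choose $d\in\mathcal G_\Phi\cap[c]$. Then $\Phi^d$ is total, and $u$ is defined wherever $\Phi^d$ is not $\square$. Hence $\delta_k(\overline{\operatorname{dom}u})\le2^{-i}$ for all $k\ge N$. Thus $\operatorname{dom}u$ has density 1, and $Z$ computes a modulus for it by searching for certificates. ∎

### Proof of Theorem A(1) and A(2)

Given $S\in\Sigma^0_2$, fix a computable $h$ such that $a\in S$ if and only if $W_{h(a)}$ is finite. For $a\in S$, let $t(a)$ be the least $k$ with $W_{h(a),k}=W_{h(a)}$. The relation "$a\in S$ and $k=t(a)$" is $\Pi^0_1$. Therefore

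$$
A_S=\omega\setminus\bigcup_{a\in S}Q_{a,t(a)}
$$

is c.e. It has density 1 by (1), so the constant function 1 on $A_S$ is a partial computable generic description of $A_S$. We record two further properties.

**(a)** *$S^*$ computes a modulus for $A_S$.* It can locate the omitted cells in the columns $a<j$. Every later block omits at most the fraction $\sum_{a\ge j}2^{-a-1}=2^{-j}$.

**(b)** *If $d$ is an ed description of $A_S$, then $d'$ computes $S^*$, uniformly in $d$.* The set $d^{-1}(1)$ is a density-1 subset of $A_S$, so $d'$ uniformly computes a modulus $M$ for $A_S$. If $a\in S$, then $t(a)<M(a+2)$. So membership of $a$ in $S$ is decided by finitely many $\Pi^0_1$ questions.

**Claim.** *For any function $f$, the following are equivalent:*

- (i) $f\le_{\rm ued}A_S$;
- (ii) $f\le_{\rm ned}A_S$;
- (iii) *$f$ has a partial computable generic description whose domain has an $S^*$-computable modulus.*

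Clearly (i) implies (ii). For (ii)⇒(iii), apply Lemma 2 to the constant function $p=1$ on $A_S$. Here $K_p$ is c.e., so by (a) we may take $Z=S^*$. Any $u\le_e p$ is partial computable. Finally, (iii)⇒(i) follows from (b) and Lemma 1. This proves the claim.

*Order.* If $S^*\le_TT^*$, then $A_S\le_{\rm ued}A_T$ by (a) and the claim. Conversely, suppose $A_S\le_{\rm ned}A_T$. By Friedberg jump inversion, choose $X$ with $X'\equiv_TT^*$. By (a) and Lemma 1, $X$ computes an ed description of $A_T$, and hence one of $A_S$. By (b), $S^*\le_TX'\equiv_TT^*$.

*Least element.* If $S^*\equiv_T\emptyset'$, then $A_S$ is ed-computable by (a) and Lemma 1.

*Joins.* We already know that $A_{S\oplus T}$ is above $A_S$ and $A_T$. Suppose both of these reduce to $g$. By (b), the jump of any ed description $d$ of $g$ computes $(S\oplus T)^*$. By (a) and Lemma 1, $d$ computes an ed description of $A_{S\oplus T}$. If the two given reductions are uniform, so is this one.

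*Infima.* Let $V^*$ be an infimum of $S^*$ and $T^*$. Then $A_V$ is below $A_S$ and $A_T$. Suppose $f\le_{\rm ned}A_S,A_T$. Let $w_0,w_1$ be the two descriptions of $f$ given by (iii). Their union $w$ is a partial computable generic description of $f$.

The c.e. set $\operatorname{dom}w$ has an $S^*$-computable modulus and a $T^*$-computable modulus. Both oracles compute $\emptyset'$, so both compute its *least* modulus. That function is therefore computable from $V^*$. By the claim, $f\le_{\rm ued}A_V$.

This proves A(2). The Lachlan–Yates minimal pair theorem, relativized to $\emptyset'$, gives $\Sigma^0_2$ sets $S,T$ such that $S^*,T^*>_T\emptyset'$ and their infimum in the Turing degrees is $\emptyset'$. Then $A_S,A_T$ witness A(1). ∎

### Proof of Theorem A(3)

We use the two halves of a Dedekind cut, the standard example of a Kalimullin pair [Ka]. This also gives a short proof of the main theorem of [Hi].

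Let $\alpha\in(0,1)$ be a low real that is neither left-c.e. nor right-c.e. For example, a $\Delta^0_2$ 1-generic real will do. Write $\alpha=\lim_k\alpha_k$ for a computable sequence of rationals, and put

$$
A=\bigcup\{Q_{a,k}:\alpha_k-2^{-a}<\alpha\},\qquad
B=\bigcup\{Q_{a,k}:\alpha_k+2^{-a}>\alpha\}.
$$

Both sets are computable from $\alpha$. Each contains almost all cells of every column, and so has density 1.

Suppose $\varphi$ is a partial computable generic description of $A$. Then $\varphi^{-1}(1)$ is a c.e. subset of $A$ that meets almost all cells of every column. Hence

$$
\alpha=\sup\{\alpha_k-2^{-a}:Q_{a,k}\cap\varphi^{-1}(1)\ne\emptyset\}
$$

is left-c.e., a contradiction. Symmetrically, $B$ is not generically computable. In particular, neither set is ed-computable.

Let $p$ and $q$ be the constant function 1 on $A$ and on $B$, respectively. Suppose $u\le_e p$ and $v\le_e q$ are generic descriptions of the same function $f$. By the definitions of $A$ and $B$, there are c.e. relations $L$ and $R$ such that, with $x,x'$ ranging over the rationals,

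$$
u(n)=y\iff\exists x<\alpha\ L(n,y,x),\qquad
v(n)=y\iff\exists x'>\alpha\ R(n,y,x').
$$

Define $w(n)=y$ if there are $x\le x'$ with $L(n,y,x)$ and $R(n,y,x')$. Since $\alpha$ is irrational, either $x<\alpha$ or $x'>\alpha$, so $y=f(n)$. Also $\operatorname{dom}w\supseteq\operatorname{dom}u\cap\operatorname{dom}v$. Thus $w$ is a partial computable generic description of $f$. This proves minimality for $\le_{\rm ng}$ and $\le_{\rm ug}$.

Now suppose $f\le_{\rm ned}A,B$. Since $\alpha$ is low, $\emptyset'$ computes $K_p$, $K_q$, and moduli for $A$ and $B$. Lemma 2 supplies $u$ and $v$ as above whose domains have $\emptyset'$-computable moduli $M_u$ and $M_v$. Then $j\mapsto\max\{M_u(j+1),M_v(j+1)\}$ is a modulus for $\operatorname{dom}w$. By Lemma 1, $f$ is ed-computable. ∎

## 4. Upper cones are meager

For partial functions $u,v$, define their *conflict* on the $k$-th block by

$$
\kappa_k(u,v)=\delta_k(\{n\in\operatorname{dom}u\cap\operatorname{dom}v:u(n)\ne v(n)\}).
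$$

In the dense case we will have to merge infinitely many partial functions without accumulating their errors. The next lemma does this.

**Lemma 3.** *Let $(\psi_i)$ and $(g_i)$ be uniformly partial computable. Suppose that:*

- (a) *for each $i$, $\kappa_k(\psi_i,f)\to0$ as $k\to\infty$;*
- (b) *$\sup_i\liminf_k\delta_k(\operatorname{dom}\psi_i)=1$;*
- (c) *for each $i$ and almost all $k$, $g_i$ is total on $I_k$ and $\kappa_k(g_i,f)\le2^{-i}$.*

*Then $f$ is densely computable.*

*Proof.* Say that $(i,s)$ is *accepted on $I_k$* if $g_0,\dots,g_i$ are total on $I_k$ and

$$
\kappa_k(g_l,g_{l+1})\le2^{1-l}\quad(l<i),\qquad\kappa_k(\psi_{i,s},g_i)\le2^{1-i}.
$$

This is a c.e. condition. For $n\in I_k$, search for a pair $(i,s)$ accepted on $I_k$ with $\psi_{i,s}(n)\!\downarrow$, and put $h(n)=\psi_{i,s}(n)$ for the first pair found.

Fix $i$. By (a) and (c), on almost every block all pairs $(i,s)$ are accepted. So $\operatorname{dom}h$ contains almost all of $\operatorname{dom}\psi_i$. By (b), $\operatorname{dom}h$ has density 1.

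Now fix $j$. By (a), the errors of $h$ that come from indices $i<j$ have density 0. An error at $n\in I_k$ that comes from an accepted pair $(i,s)$ with $i\ge j$ satisfies one of the following:

$$
g_j(n)\ne f(n);\qquad g_l(n)\ne g_{l+1}(n)\text{ for some }j\le l<i;\qquad\psi_{i,s}(n)\ne g_i(n).
$$

For large $k$, the first alternative covers at most the fraction $2^{-j}$ of $I_k$. Each $l$ that occurs in the second covers at most $2^{1-l}$, by acceptance. For fixed $i$, the sets in the third alternative increase with $s$, so their union over accepted $s$ covers at most $2^{1-i}$. Thus

$$
\limsup_k\kappa_k(h,f)\le2^{-j}+2\sum_{l\ge j}2^{1-l}=9\cdot2^{-j}.
$$

Since $j$ was arbitrary, $h$ is a dense description of $f$. ∎

### Proof of Theorem B

Suppose $\mathcal C_r(f)$ is not meager. We show that $f$ is $r$-computable.

For some $\Phi$, the Borel class $\mathcal G=\{Y:\Phi^Y\text{ is an }r\text{-description of }f\}$ is comeager in some cylinder $[\sigma_0]$. Replacing $\Phi^Y$ by $\Phi^{\sigma_0Y}$, we may assume that $\mathcal G$ is comeager. We use the following consequence of the Baire category theorem.

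$(*)$ *If closed sets $\mathcal F_0,\mathcal F_1,\dots$ cover $\mathcal G$, then every string has an extension $\tau$ with $[\tau]\subseteq\mathcal F_N$ for some $N$.*

**The ed case.** Put $w(n)=y$ if $\Phi^\tau(n)=y\in\omega$ for some $\tau$. Since $\mathcal G$ is dense, $w$ is a partial computable generic description of $f$. By $(*)$, for each $j$ there are $\tau$ and $N$ such that

$$
\forall\rho\succeq\tau\ \forall k\ge N\quad\delta_k(\{n:\Phi^\rho(n)=\square\})\le2^{-j}.
$$

This is a $\Pi^0_1$ property, so $\emptyset'$ can find such a pair. Since $\tau$ extends to a member of $\mathcal G$, we have $\delta_k(\overline{\operatorname{dom}w})\le2^{-j}$ for $k\ge N$. By Lemma 1, $f$ is ed-computable.

**A construction for the coarse and dense cases.** Call $\tau$ *$j$-stable* if

$$
\kappa_k(\Phi^\rho,\Phi^{\rho'})\le2^{-j}\quad\text{for all }\rho,\rho'\succeq\tau\text{ and all }k\ge|\tau|.
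$$

This is a $\Pi^0_1$ property that does not mention $f$. Every string has a $j$-stable extension. To see this, apply $(*)$ to the closed sets $\{Y:\forall k\ge N\ \kappa_k(\Phi^Y,f)\le2^{-j-1}\}$, and then lengthen $\tau$ so that $|\tau|\ge N$.

If $\tau$ is $j$-stable, then

$$
\text{for almost all }k,\text{ every }\rho\succeq\tau\text{ satisfies }\kappa_k(\Phi^\rho,f)\le2^{1-j}. \tag{2}
$$

Indeed, fix $Y\in\mathcal G$ extending $\tau$. An error of $\Phi^\rho$ is either a conflict with $\Phi^Y$ or a point of the fixed density-0 set on which $\Phi^Y$ is undefined or wrong.

Uniformly in a string $\sigma$, the oracle $\emptyset'$ computes a set $G_\sigma\succ\sigma$ that has a $j$-stable initial segment for every $j$. We use its $k$-th approximation on the $k$-th block, in the spirit of an argument of J. Miller recorded in [HJMS, §5]. By the limit lemma there are uniformly computable strings $\gamma_{\sigma,k}\succeq\sigma$ such that each initial segment of $G_\sigma$ is an initial segment of $\gamma_{\sigma,k}$ for almost all $k$.

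Enumerate a partial function $\psi_\sigma$ on $I_k$ as follows. Start with $\rho=\gamma_{\sigma,k}$ and copy $\Phi^\rho$ on $I_k$. Search for an extension of $\rho$ on which $\Phi$ has strictly larger domain in $I_k$. If one is found, replace $\rho$ by it and repeat.

Since $I_k$ is finite, there is a final $\rho$. It satisfies

$$
\psi_\sigma\restriction I_k=\Phi^Y\restriction I_k\quad\text{for every }Y\succ\rho. \tag{3}
$$

For each $j$ and almost all $k$, this final $\rho$ extends a fixed $j$-stable initial segment of $G_\sigma$. So (2) gives $\kappa_k(\psi_\sigma,f)\to0$.

**The coarse case.** Taking $Y\in\mathcal G$ in (3) shows that $\psi_\sigma$ is total. So it is a computable coarse description of $f$.

**The dense case.** We apply Lemma 3 to the family $(\psi_\sigma)$. We have just verified (a).

For (b), fix $j$ and let

$$
\mathcal D_N=\{Y:\forall k\ge N\ \ \delta_k(\operatorname{dom}\Phi^Y)\ge1-2^{-j}\}.
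$$

Applying $(*)$ to the closures of these classes shows that some $\mathcal D_N$ is dense in some $[\sigma]$. For this $\sigma$ we may take $Y\in\mathcal D_N$ in (3). Hence $\delta_k(\operatorname{dom}\psi_\sigma)\ge1-2^{-j}$ for all $k\ge N$.

For (c), use $\emptyset'$ to choose an $(i+2)$-stable string $\tau_i$ for each $i$. Write $\tau_i=\lim_k\tau_{i,k}$ with a computable approximation. To define $g_i$ on $I_k$, search for $\rho\succeq\tau_{i,k}$ with $\delta_k(\operatorname{dom}\Phi^\rho)\ge1-2^{-i-2}$. If one is found, copy $\Phi^\rho$ and fill the rest of $I_k$ with zeros.

For almost all $k$ the search succeeds, since $\tau_{i,k}=\tau_i$ extends to a member of $\mathcal G$. By (2), $\kappa_k(g_i,f)\le3\cdot2^{-i-2}\le 2^{-i}$ for almost all $k$. Lemma 3 now shows that $f$ is densely computable.

**Minimal pairs.** Let $r$ be coarse or dense, and suppose $Y$ is not $r$-computable. For each partial $Y$-computable $u$, let $\widehat u$ be its completion by zeros.

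The densely computable sets form a meager class. Indeed, for a fixed partial function, comeager many sets agree with it at no point of infinitely many blocks. So comeager many $X$ are not densely computable and lie outside $\mathcal C_r(\widehat u)$ whenever $\widehat u$ is not $r$-computable.

Fix such an $X$, and let $f$ be $r$-computable in both $X$ and $Y$. Let $u$ be a partial $Y$-computable $r$-description of $f$. Then $f$ and $\widehat u$ agree on a set of density 1, so they have the same $r$-descriptions. Hence $X\in\mathcal C_r(\widehat u)$. It follows that $\widehat u$, and therefore $f$, is $r$-computable. ∎

## 5. The exact levels of randomness

### Sufficiency

Let $F$ be a $\Delta^0_2$ set that is not $r$-computable. For a functional $\Phi$, let $\mathcal G_\Phi$ be the class of $Y$ such that $\Phi^Y$ is an $r$-description of $F$. It is null by the theorem of [AHJ].

The relation $\Phi^Y(n)\!\downarrow=F(n)$ is $\Pi^0_2$. So in the dense case $\mathcal G_\Phi$ has the $\Pi^0_4$ definition

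$$
\forall j\,\exists N\,\forall k\ge N\quad\delta_k(\{n:\Phi^Y(n)\!\downarrow=F(n)\})\ge1-2^{-j}.
$$

In the generic case we add the $\Pi^0_2$ condition that no value is wrong. In the ed case, the condition $\forall n\ \Phi^Y(n)\!\downarrow\in\{F(n),\square\}$ is $\Pi^0_2$, and the condition that the boxes have density 0 is $\Pi^0_3$.

This proves the three "if" directions of Theorem C, for all $\Delta^0_2$ sets.

### Approximating null classes

**Lemma 4.** *Let $\mathcal N$ be a null $\Pi^0_4$ class. There are uniformly $\Sigma^0_1$ classes $U_{a,k}$ such that:*

- (U1) *if $X\in\mathcal N$, then for each $a$ we have $X\in U_{a,k}$ for almost all $k$;*
- (U2) *for each $e$ and all sufficiently large $a$, infinitely many $k$ satisfy $\mu(U_{a,k})\le2^{-e}$.*

*If $\mathcal N$ is $\Pi^0_3$, the $U_{a,k}$ can be taken to be a computable array of clopen sets.*

*Proof.* Let $\mathcal N$ be $\Pi^0_{n+1}$, where $n\in\{2,3\}$. By a theorem of Kurtz and Kautz [DH, §6.8], a $\Sigma^0_n$ class can be uniformly covered by a $\Sigma^0_1(\emptyset^{(n-1)})$ class whose measure exceeds its own by less than any prescribed positive rational. So, with $Z=\emptyset^{(n-2)}$, there are uniformly $\Sigma^0_1(Z')$ classes $\mathcal S_a\supseteq\mathcal N$ with $\mu(\mathcal S_a)\to0$.

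We use true stages. Let $z_0,z_1,\dots$ be an injective $Z$-computable enumeration of $Z'$. Let $\eta_k$ be the initial segment of length $z_k$ of the characteristic function of $\{z_0,\dots,z_k\}$. Each initial segment of $Z'$ is extended by almost all $\eta_k$, and $\eta_k\prec Z'$ for infinitely many $k$.

Let $C_{a,k}$ be the clopen set obtained by running the enumeration of $\mathcal S_a$ for $k$ steps with oracle $\eta_k$. Every member of $\mathcal S_a$ lies in almost all $C_{a,k}$, and $C_{a,k}\subseteq\mathcal S_a$ for infinitely many $k$. So this $Z$-computable array satisfies (U1) and (U2). If $n=2$, we are done.

If $n=3$, let $C_{a,k,t}$ be a computable approximation to the canonical index of $C_{a,k}$. Put $U_{a,\langle k,t\rangle}=C_{a,k,t}$ if $t$ is the least stage from which this approximation is constant. Otherwise put $U_{a,\langle k,t\rangle}=2^\omega$.

The second case is a $\Sigma^0_1$ event, so the classes are uniformly $\Sigma^0_1$. For each $a$ and $k$, exactly one $t$ falls under the first case, and it yields $C_{a,k}$. So (U1) and (U2) are preserved. ∎

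Write $U_{a,k}[s]$ for the clopen stage-$s$ approximation to $U_{a,k}$. For a computable clopen array, take $U_{a,k}[s]=U_{a,k}$.

### Lowness

The next two constructions enumerate a set $F$, and $F_s$ denotes the part enumerated before stage $s$. Let $R(q,s)$ be the largest use of a convergent computation $\Phi^{F_s}_{i,s}(i)$ with $i\le q$, or 0 if there is none.

Each action that enumerates numbers will have a *rank*. There will be only finitely many actions of each rank, and an action of rank $q$ at stage $s$ will enumerate only numbers greater than $R(q,s)$. Once the actions of rank less than $i$ have ceased, any convergent computation $\Phi_{i,s}^{F_s}(i)$ is permanent. Hence $F$ is low, and $R(q,s)$ is eventually constant for each $q$.

### Generic and effective dense computability

The first construction follows the cost-function idea in the Hirschfeldt–Miller characterization of weak 2-randomness (see [DH, §7.2]).

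**Proposition 5.** *For every null $\Pi^0_4$ class $\mathcal N$ there is a low c.e. set $F$ that is not generically computable but is generically computable in every Martin-Löf random $X\in\mathcal N$. If $\mathcal N$ is $\Pi^0_3$, then $F$ can be made ed-computable in every such $X$.*

*Proof.* Take the array from Lemma 4. At stage $s$, each $e\le s$ that has not yet acted looks for $n\le s$, lying in some cell $Q_{a,k}$, such that

$$
a\ge e,\qquad n>R(e,s),\qquad\varphi_{e,s}(n)=0,\qquad\mu(U_{a,k}[s])\le2^{-e}.
$$

If there is one, then $e$ acts, with rank $e$. It enumerates the least such $n$ into $F$ and sets $V_e=U_{a,k}[s]$. If $e$ never acts, let $V_e=\emptyset$.

The set $F$ is low and c.e., and it has finitely many elements in each column.

Suppose $\varphi_e$ is a generic description of $F$. By (U2), choose $a\ge e$ such that $\mu(U_{a,k})\le2^{-e}$ for infinitely many $k$. By (1), $\varphi_e$ takes the value 0 somewhere in almost every cell of column $a$. Since $R(e,s)$ settles, $e$ eventually acts. This makes $\varphi_e$ wrong, a contradiction.

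Now let $X\in\mathcal N$ be Martin-Löf random. On input $n\in Q_{a,k}$, search for $s$ with $X\in U_{a,k}[s]$, and output $F_s(n)$. By (U1) and (1), the domain of this procedure has density 1.

If the output at $n$ is wrong, then some $e$ enumerates $n$ at a stage $t\ge s$, and so $X\in V_e$. The $V_e$ form a Solovay test, and each $e$ enumerates at most one number. So there are only finitely many errors. Correcting them gives a generic description of $F$.

For a computable clopen array, the domain of this description is $X$-computable. Filling its complement with $\square$ gives an ed description. ∎

### Dense computability

Defeating a dense description requires infinitely many errors, so the preceding argument does not apply. Instead we run infinitely many strategies against each $\varphi_e$ and let them create errors of different sizes. At most one of these strategies will create errors whose size does not tend to 0.

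**Proposition 6.** *For every null $\Pi^0_4$ class $\mathcal N$ there is a low c.e. set $F$ that is not densely computable but is densely computable in every 3-random $X\in\mathcal N$.*

*Proof.* Take the array from Lemma 4. For $i=\langle a,b\rangle$, write $U_i=U_{a,b}$. *Strategy $(e,i)$* owns the cells

$$
P^{e,i}_m=Q_{\langle e,a\rangle,\langle b,m\rangle}\qquad(m\in\omega).
$$

These all lie in column $\langle e,a\rangle$, and every cell has exactly one owner.

Each strategy has a *current cell*, initially $P^{e,i}_0$. To *move* at stage $s$ means to make $P^{e,i}_{s+1}$ the current cell. The cell $P^{e,i}_m$ is *closed* at stage $s$ if $m\le s$ and it is not current at the beginning of stage $s$. A closed cell is never current afterwards.

**Construction.** At stage $s$, consider each strategy $(e,i)$ with $e,i\le s$. Let $P$ be its current cell. Counting only attacks (defined below) made before stage $s$, set

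$$
\begin{aligned}
q&=e+i+\#\{\text{attacks by }(e,i)\},\\
\ell&=i+\#\{\text{attacks by strategies }(e,i')\text{ with }i'<i\}.
\end{aligned}
$$

1. If $\min P\le R(q,s)$, the strategy moves.
2. Otherwise, suppose that $\mu(U_i[s])\le2^{-e}$ and that $\varphi_{e,s}(n)=0$ for at least half of the $n\in P$. Then the strategy *attacks* $P$, with rank $q$ and *level* $\ell$. It enumerates $\lfloor2^{-\ell-1}|P|\rfloor$ of these numbers $n$ into $F$, and then moves.
3. In all other cases the strategy does nothing.

There are finitely many attacks of each rank, so $F$ is low and c.e.

If a strategy attacks only finitely often, then its $q$ and $R(q,s)$ settle. It therefore moves only finitely often and has a *final cell*. That cell is never attacked, so it is disjoint from $F$. Every cell that is not final is eventually closed.

Let $i(e)$ be the least $i$ such that $(e,i)$ attacks infinitely often, if there is one.

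**$F$ is not densely computable.** Fix $e$. Suppose first that $i(e)$ exists. Then the level of the attacks by $(e,i(e))$ is eventually a constant $\ell$. So in a single column there are infinitely many cells on which $\varphi_e$ is wrong on at least the fraction $2^{-\ell-1}$. By (1), $\varphi_e$ is not a dense description of $F$.

Suppose instead that $i(e)$ does not exist. By (U2), choose $a$ such that $\mu(U_{a,b})\le2^{-e}$ for infinitely many $b$. For each such $b$, consider the final cell of $(e,\langle a,b\rangle)$. Since this cell is never attacked, $\varphi_e$ takes the value 0 on fewer than half of its points, whereas $F$ is 0 throughout it. These infinitely many cells all lie in column $\langle e,a\rangle$. Again $\varphi_e$ is not a dense description of $F$.

**$F$ is densely computable in every 3-random $X\in\mathcal N$.** Put $V_e=U_{i(e)}$ if $i(e)$ exists, and $V_e=\emptyset$ otherwise. The function $e\mapsto i(e)$ is partial $\emptyset''$-computable, and rule 2 ensures that $\mu(V_e)\le2^{-e}$. So $(V_e)$ is a Solovay test relative to $\emptyset''$, and $X\in V_e$ for only finitely many $e$. Call the corresponding strategies $(e,i(e))$ *exceptional*. This finite list is built into the following algorithm.

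Given $n$ in a cell owned by $(e,i)$, search for a stage $s$ at which one of the following holds, and then output $F_s(n)$:

- the cell is closed;
- $(e,i)$ is not exceptional and $X\in U_i[s]$.

*The domain has density 1.* Exceptional strategies have no final cell. So in column $\langle e,a\rangle$ the algorithm can diverge only on the final cell of a strategy $(e,\langle a,b\rangle)$ with $X\notin U_{a,b}$. By (U1) there are finitely many such cells. Now apply (1).

*The errors have density 0.* An output obtained from a closed cell is correct. So errors occur only in cells attacked by a nonexceptional strategy $(e,i)$ with $X\in U_i$. Such a strategy is not $(e,i(e))$, for then it would be exceptional. If the attack has level $\ell$, the errors occupy at most the fraction $2^{-\ell-1}$ of the cell.

Fix $e$ and $L$. We claim that the strategies $(e,i)$ other than $(e,i(e))$ make only finitely many attacks of level at most $L$ in total. Such an attack requires $i\le L$. If $i(e)$ does not exist or $i<i(e)$, the strategy attacks only finitely often. If $i>i(e)$, its level tends to infinity. This proves the claim.

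Thus the fraction of errors tends to 0 along every column. By (1), the algorithm is a dense description of $F$. ∎

### Completing the proof of Theorem C

A set that is not weakly $n$-random lies in a null $\Pi^0_n$ class. So Propositions 5 and 6 give the three "only if" directions, with low c.e. witnesses. For part (1), recall that a set that is not generically computable is not ed-computable.

For the last assertion, take a 3-random $X\le_T\emptyset'''$, such as Chaitin's $\Omega$ relative to $\emptyset''$. Then $\{X\}$ is a null $\Pi^0_4$ class. Let $F$ be given by Proposition 5 or Proposition 6. Since $F$ is low, $X$ is 3-random relative to $F$. Yet $X$ lies in the nontrivial generic or dense cone of $F$, respectively. In the dense case $F$ is densely computable in both $X$ and $F$, so these two sets do not form a relative minimal pair.

For the ed case, take a 2-random $X\le_T\emptyset''$ and apply Proposition 5 to the $\Pi^0_3$ class $\{X\}$. Again $X$ is 2-random relative to the low set $F$. ∎

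## 6. Relative minimal pairs for effective dense computability

We finish by showing that Theorem A(1) cannot be obtained from relative minimal pairs, or from a pair that is typical for measure or category. The method is that of Igusa [Ig] and, for $\Delta^0_2$ sets, of [DJS]. The point is that the descriptions can be made total. For the generic degrees, the measure statement is due to Royer [Ro].

**Proposition 7.**

1. *If $X$ and $Y$ are noncomputable, then some set that is not generically computable is ed-computable in both. So ed computability has no relative minimal pairs.*
2. *If neither $X$ nor $Y$ has a $\Delta^0_2$ coarse description, then some set that is not generically computable is below both in $\le_{\rm ued}$ and in $\le_{\rm ug}$. So the minimal pairs for the ed and generic degrees form null and meager classes.*

*Proof.* Call $E\subseteq\omega^2$ *thin* if each section $\{k:(a,k)\in E\}$ is finite. Call $E$ *unavoidable* if it meets every c.e. $W\subseteq\omega^2$ whose complement is thin. An unavoidable set meets each such $W$ infinitely often, since we may delete finitely many elements of $W$.

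Put $\widehat E=\bigcup_{(a,k)\in E}Q_{a,k}$. If $E$ is thin and unavoidable, then $\widehat E$ is not generically computable. Otherwise, the cells on which a partial computable generic description takes the value 0 would give a c.e. set with thin complement that misses $E$.

If $E$ has a thin $X$-computable superset $E'$, then $\widehat E$ is ed-computable in $X$: output $\square$ on $\widehat{E'}$ and 0 elsewhere.

*The basic construction.* View $W_e$ as a subset of $\omega^2$. For each $e$ we define strings $\sigma_{e,0},\sigma_{e,1},\dots$ computably. At step $k$, let $\lambda_k$ be the lexicographically least binary string of length $k$ that extends no $\sigma_{e,l}$ with $l<k$ and $(e,l)\in W_{e,k}$. If there is none, stop. Otherwise, let $\sigma_{e,k}$ be the shortest initial segment of $\lambda_k$ not among $\sigma_{e,0},\dots,\sigma_{e,k-1}$.

Suppose the process never stops. The sequence $\lambda_k0^\omega$ is lexicographically nondecreasing, so it converges to a $\Delta^0_2$ set $Z_e$. Every initial segment of $Z_e$ is eventually chosen as some $\sigma_{e,l}$. For each such $l$ we have $(e,l)\notin W_e$, since almost all $\lambda_k$ extend $\sigma_{e,l}$. So the complement of $W_e$ is not thin.

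Hence the process stops whenever $W_e$ has thin complement. In that case every set extends some $\sigma_{e,l}$ with $(e,l)\in W_e$. Therefore, for any $X$ and $Y$, the set

$$
E=\{(e,k):\sigma_{e,k}\prec X\oplus Y\}
$$

is unavoidable.

For a partial $\{0,1\}$-valued function $p$, let $E_0(p)$ be the set of $(e,k)$ such that $\sigma_{e,k}$ is defined and its even half is compatible with $p$. Define $E_1(p)$ likewise with the odd half. If $p$ has no total $\Delta^0_2$ extension, both sets are thin. Indeed, when the process for $e$ does not stop, $p$ conflicts with each half of $Z_e$, and the distinct strings $\sigma_{e,k}$ converge to $Z_e$.

*Proof of part 2.* A generic description $p$ of $X$ has no total $\Delta^0_2$ extension. So $E_0(p)$ is a thin superset of $E$. The constant function 0 on the complement of $\widehat{E_0(p)}$ is a generic description of $\widehat E$, and it is uniformly enumeration reducible to $p$.

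If $p$ is the non-box part of an ed description $d$, then $E_0(p)$ is uniformly computable from $d$. So $d$ uniformly computes an ed description of $\widehat E$. The same arguments apply to $Y$, using $E_1$. Finally, the sets with a $\Delta^0_2$ coarse description form a null and meager class.

*Proof of part 1.* If neither set is $\Delta^0_2$, use $E$ with its thin supersets $E_0(X)$ and $E_1(Y)$.

Otherwise, say $Y=\lim_sY_s$ is $\Delta^0_2$. Let $c(a)$ be the least $s>a$ with $Y_s\restriction a=Y\restriction a$. This is the Miller–Martin computation function. The set $E_Y=\{(a,k):k<c(a)\}$ is thin and $Y$-computable.

We claim that if a $Z$-c.e. set $V$ misses $E_Y$ and has infinitely many nonempty sections, then $Y\le_TZ$. To compute $Y(x)$, search for $(a,k)\in V$ such that $a>x$ and $Y_s(x)$ is constant for $a<s\le k$. The search succeeds. The constant value is $Y(x)$, because $a<c(a)\le k$.

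Taking $Z=\emptyset$ in the claim shows that $E_Y$ is unavoidable. If $Y\le_TX$, then $\widehat{E_Y}$ is the required set.

If $Y\not\le_TX$, choose a thin unavoidable set $E_X\le_TX$. It is constructed like $E_Y$ if $X$ is $\Delta^0_2$, and it is $E_0(X)$ otherwise. Let $W$ be c.e. with thin complement. Then $W\cap E_X$ is infinite, thin and $X$-c.e., so by the claim it meets $E_Y$. Thus $E_X\cap E_Y$ is thin and unavoidable, and $\widehat{E_X\cap E_Y}$ is the required set. ∎
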